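\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ham}{\mathsf{Ham}}

\title{\bf Hamming distance completeness by extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graf, Labib and Uzna\'nski (arXiv 2017, CPM'19) proved a dichotomy for $(+,\diamond)$ vector products, convolutions and matrix products with a piecewise polynomial score $\diamond$. Either the pieces are axis-orthogonal and ordinary multiplication suffices, or the problem is equivalent to its Hamming distance version up to polylogarithmic factors. We give a short, self-contained proof of the full dichotomy.

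The main observation is that extrapolating along rays, back to their common origin, turns a piecewise polynomial into a piecewise constant function. For a score of degree $d$ that is not axis-orthogonal, this writes Hamming distance as an explicit combination of $2d+3$ instances of $\diamond$. The original reduction takes $\bigo(d^2)$ instances and also calls multiplication. The opposite reduction is obtained by multiplying out three binary expansions.
\end{abstract}

\section{Introduction}

Many ways of comparing two integer vectors have the form $\sum_k x_k\diamond y_k$. The scores $\ind{x\ne y}$, $\ind{x\le y}$ and $|x-y|$ give Hamming distance, dominance and $\ell_1$ distance. Evaluating such a sum at every alignment of a pattern with a text is a generalized convolution. Evaluating it for all pairs from two families of vectors is a generalized matrix product.

Algorithms for these problems, such as those of Abrahamson~\cite{Abr} and Matou\v{s}ek~\cite{Mat}, were designed one score at a time, and the same running times kept appearing. Graf, Labib and Uzna\'nski~\cite{GLU,LUW} explained this by showing that all piecewise polynomial scores, apart from a degenerate class, are equivalent to Hamming distance. Most of the work in their proof goes into handling the polynomials on the pieces. How much of that work is needed?

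\subsection*{Our contribution:}
We prove the same theorem while treating the polynomials almost as black boxes. Table~\ref{tab} compares the two proofs.

To recover Hamming distance from $\diamond$, we sample $\diamond$ at $d+1$ distant points of a ray that starts at a fixed point $p$. All samples lie in one piece, so extrapolation returns the value at $p$ of that piece's polynomial. The inputs $x,y$ only steer the ray. They select the piece, but have no other effect on the answer. If the rays are nearly parallel to a slanted boundary, the answer is therefore one of three constants, according to whether $x<y$, $x=y$ or $x>y$. One subtraction then isolates equality.

For the opposite direction, we use the fact that a product of equality tests is an equality test. A power of $x$, a power of $y$ and a comparison can thus be expanded separately, with no recursion.

\begin{table}[ht]
\centering\small
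\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lp{6.3cm}p{5.6cm}}
\toprule
Reduction & Proof in \cite{GLU} & This proof\\
\midrule
$\diamond$ to $\ham$ & recurrence in two exponents and the bit length; weighted matches; ignore marks & product of three binary expansions\\
 & $\bigo(c\log^{d+1}n)$ instances & $\bigo(c\log^{\min(d,2)+1}n)$ instances\\
\midrule
$\ham$ to $\diamond$ & minimal representation; a grid placed in a line arrangement; mixed differences; passage through dominance & one extrapolation formula at a suitable point\\
 & $\bigo(d^2)$ instances, plus multiplications & $2d+3$ instances and nothing else\\
\bottomrule
\end{tabular}
\caption{The two proofs, for a score with $c$ summands and constant degree $d$.}
\label{tab}
\end{table}

\section{Related work}

The \textbf{general dichotomy} is Theorem~4.2 of~\cite{GLU}, published in~\cite{LUW}. We know of no independent proof of it. Our comparisons and statement numbers refer to~\cite{GLU}. From that proof we keep the idea of aligning the diagonal $x=y$ with a slanted boundary and moving far along it. The argument there continues by differentiating until the gap between the polynomials on the two sides becomes a nonzero constant. This presumes that the two polynomials differ, which fails for scores such as $\ind{|x-y|\ge\delta}$. Our argument covers such scores without a separate case. The paper~\cite{GLU} also has a separate result on sparse matrix multiplication, which we do not revisit.

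Short \textbf{reductions between particular scores} are known. Lipsky and Porat~\cite{LP} obtain dominance and Hamming distance from shifted copies of $|x-y|$. Zhang and Atallah~\cite{ZA} reduce threshold matching to Hamming distance. Lincoln, Polak and Vassilevska Williams~\cite{LPV} note that the equivalence of dominance and equality also appears in~\cite{Vas} and follows from~\cite[Proposition~3.4]{VW}.

Linear combinations of equality tests are studied under the name \textbf{blocky rank}~\cite{HHH,AY}. Closure of these tests under products is standard there. It is used, for example, in~\cite{HMRSS}, which also writes a ReLU gate as a short sum of weighted tests. Splitting weights into bits appears in \cite[Lemmas~6.3 and~7.1]{GLU}. Our reduction \emph{to} Hamming distance only assembles these known ingredients.

\textbf{Extrapolation along a line} is the classical tool for self-reducing polynomials~\cite{BF,Lip}. Its use on piecewise polynomials, in our reduction \emph{from} Hamming distance, is the step we believe to be new.

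\section{Preliminaries}

The $(+,\diamond)$ vector product of $\mathbf X$ and $\mathbf Y$ is $\sum_k\mathbf X[k]\diamond\mathbf Y[k]$. The $(+,\diamond)$ convolution has entries $\sum_{i+j=k}\mathbf X[i]\diamond\mathbf Y[j]$, and the $(+,\diamond)$ matrix product has entries $\sum_k\mathcal X[i,k]\diamond\mathcal Y[k,j]$. For $\ham(x,y)=\ind{x\ne y}$, the matrix product is the all pairs Hamming distances problem \textsc{APHam}. The convolution is, up to reversal and padding, pattern matching under Hamming distance, \textsc{HamPM}.

\begin{definition}[\cite{GLU}]\label{def:red}
A score $\diamond$ \emph{reduces to $r$ instances} of a score $\square$ if there are maps $f_k,g_k$ and constants $\alpha_k$ with
\[
x\diamond y=\sum_{k=1}^{r}\alpha_k\cdot\bigl(f_k(x)\mathbin{\square}g_k(y)\bigr)
\]
for all $x,y$ in the input range.
\end{definition}

Summing this identity over coordinates turns each of the three $(+,\diamond)$ problems into $r$ instances of the corresponding $(+,\square)$ problem, with the same dimensions. All our maps will be computable in $\poly\log n$ time and take $\bigo(\log n)$-bit integer values. All our constants will be $\bigo(\log n)$-bit rationals.

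On $\bigo(\log n)$-bit integers, ordinary convolution takes $\widetilde\bigo(n)$ time by the FFT. As in~\cite{GLU}, we write $\widetilde\bigo(n^\omega)$ for the cost of an ordinary product of $n\times n$ matrices.

\section{Main results}

\emph{Remark:} As in~\cite{GLU}, inputs and coefficients are integers of absolute value at most $M=\poly(n)$. The score may depend on $n$. Degree means total degree.

\begin{definition}[\cite{GLU}]
A \emph{piecewise polynomial} of degree $d$ with $c$ summands is a function on $\Z^2$ of the form
\begin{equation}\label{eq:F}
x\diamond y=F(x,y)=\sum_{i=1}^{c}P_i(x,y)\,\ind{\ell_i(x,y)>0},\qquad \ell_i(x,y)=A_ix+B_iy+C_i,
\end{equation}
where each $P_i$ is a polynomial of degree at most $d$. Call summand $i$ \emph{slanted} if $A_iB_i\ne0$. The function is \emph{axis-orthogonal} if it can be written with no slanted summand.
\end{definition}

The last condition has to be a property of the function, since slanted summands may cancel, as in $\ind{x>y}+\ind{x\le y}=1$.

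\begin{theorem}[Graf, Labib and Uzna\'nski]\label{th:main}
Suppose that $\diamond$ is a piecewise polynomial with $d=\bigo(1)$ and $c=\poly\log n$.
\begin{itemize}
\item If $\diamond$ is axis-orthogonal, its convolution can be computed in time $\widetilde\bigo(n)$ and its matrix product in time $\widetilde\bigo(n^\omega)$.
\item If it is not, then each of $\diamond$ and $\ham$ reduces to $\poly\log n$ instances of the other, on inputs bounded by $\poly(n)$. Hence the $(+,\diamond)$ vector product, convolution and matrix product are equivalent under one-to-polylog reductions to Hamming distance, \textsc{HamPM} and \textsc{APHam}, respectively.
\end{itemize}
\end{theorem}

\section{Warm-up}

The proof uses three elementary tools.

\paragraph*{Pairing:}
A \emph{test} is a function of the form $\ind{f(x)=g(y)}$. The constant $1$ is a test, and so is the indicator of any condition on $x$ alone or on $y$ alone. A product of tests is a test, because
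\begin{equation}\label{eq:pair}
\ind{f(x)=g(y)}\cdot\ind{f'(x)=g'(y)}=\ind{(f(x),f'(x))=(g(y),g'(y))}.
\end{equation}
Here a pair is stored as one integer, by concatenating fixed-length binary encodings.

\paragraph*{Bits:}
For integers $0\le g,h<2^L$, write $g_j=\lfloor g/2^j\rfloor$ and $h_j=\lfloor h/2^j\rfloor$. Then
\begin{equation}\label{eq:bits}
g=\sum_{j=0}^{L-1}2^j\,\ind{g_j\text{ is odd}},\qquad
\ind{g<h}=\sum_{j=0}^{L-1}\ind{g_j\text{ is even}}\cdot\ind{g_j+1=h_j}.
\end{equation}
The $j$-th term of the second sum says that $j$ is the highest position where $g$ and $h$ differ, and that $g$ has a $0$ there.

\paragraph*{Extrapolation:}
The $(d+1)$-st finite difference of a univariate polynomial $Q$ of degree at most $d$ vanishes. In other words,
\begin{equation}\label{eq:extra}
Q(0)=\sum_{t=1}^{d+1}\lambda_t\,Q(t),\qquad\text{where }\lambda_t=(-1)^{t-1}\binom{d+1}{t}.
\end{equation}

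As an example, take the score $|x-y|^d$ with $d$ odd. For all $t\ge1$, the number $1+t(x-y)$ is positive if $x\ge y$ and nonpositive if $x<y$. So $|1+t(x-y)|^d$ agrees with a single polynomial in $t$ for $t\ge1$, and \eqref{eq:extra} gives
\[
\sum_{t=1}^{d+1}\lambda_t\,\bigl|(1+tx)-ty\bigr|^d=\begin{cases}\phantom{-}1&\text{if }x\ge y,\\-1&\text{if }x<y.\end{cases}
\]
The value of this expression at $(2x,2y)$ minus its value at $(2x,2y+1)$ is $2\cdot\ind{x=y}$. The general reduction follows the same steps.

\section{Hamming distance completeness}

Fix $F$ as in \eqref{eq:F}, with $d=\bigo(1)$ and $c=\poly\log n$. Theorem~\ref{th:main} rests on one reduction in each direction.

\begin{theorem}\label{th:up}
$F$ reduces to $\bigo(c\log^{\min(d,2)+1}n)$ instances of $\ham$.
\end{theorem}

\begin{theorem}\label{th:down}
If $F$ is not axis-orthogonal, then $\ham$ reduces to $2d+3$ instances of $F$.
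\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:up}]
$F$ is a linear combination of $\bigo(c)$ terms
\begin{equation}\label{eq:term}
x^j\cdot y^k\cdot\ind{-A_ix<B_iy+C_i},\qquad j+k\le d.
\end{equation}
Choose $L=\bigo(\log n)$ so that $x^j$, $y^k$ and both sides of the comparison always have absolute value below $2^{L-1}$. Apply \eqref{eq:bits} to these numbers increased by $2^{L-1}$. This writes each of the three factors as a linear combination of at most $L+1$ tests; a factor $x^0$ or $y^0$ needs just one. Multiplying out with \eqref{eq:pair} gives $\bigo(L^{\min(d,2)+1})$ tests per term. Finally, $\ind{f(x)=g(y)}=\ham(0,1)-\ham(f(x),g(y))$.
\end{proof}

For Theorem~\ref{th:down} we need a direction and an origin for the rays. The \emph{direction} of a slanted summand $i$ is the unique pair $v=(a,b)$ of coprime integers with $b>0$ and $A_ia+B_ib=0$. It satisfies $1\le|a|,b\le M$. Let $I_v$ be the set of slanted summands with direction $v$, and define the \emph{jump}
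\[
J_v=\sum_{i\in I_v}P_i\cdot\bigl(\ind{\ell_i>0}-\ind{B_i>0}\bigr).
\]
Subtracting all the jumps from $F$ replaces every slanted indicator by a constant. Hence \emph{if all jumps vanish on $\Z^2$, then $F$ is axis-orthogonal}. Any point where a jump is nonzero will serve as the origin. The next lemma only serves to keep this point small, and is not needed if $F$ does not depend on $n$.

\begin{lemma}\label{lem:small}
If $J_v$ is not identically zero on $\Z^2$, then $J_v(p)\ne0$ for some $p\in\Z^2$ with coordinates $\bigo(M^2)$. Such a point can be found in $\poly\log n$ time.
\end{lemma}

\begin{proof}
By B\'ezout's identity, $\Z^2$ has a basis $u,v$ where the coordinates of $u$ are bounded by $M$. For $i\in I_v$ we have $\ell_i(su+tv)=m_is+C_i$ with an integer $m_i\ne0$. Thus $J_v(su+tv)$ is a polynomial in $t$ for each fixed $s$. For fixed $t$, it is a polynomial in $s$ on each interval avoiding the thresholds $-C_i/m_i\in[-M,M]$.

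A nonzero polynomial of degree at most $d$ cannot vanish at $d+1$ consecutive integers. So, starting from any point with $J_v\ne0$ and preserving this property, we can move $t$ into $\{0,\dots,d\}$, and then move $s$ to within distance $d+1$ of its nearest threshold. This leaves $\bigo(c)$ candidates, all of the required size, and we try each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:down}]
Some jump is not identically zero, so Lemma~\ref{lem:small} gives $v=(a,b)$ and $p$ with $J_v(p)\ne0$. Take an integer $K=\poly(n)$ larger than $6M^3$ and than every $|\ell_i(p)|$. For integers $|x|,|y|\le3M$ and $t\ge1$, put
\[
z_t(x,y)=p+tK\cdot\bigl(a(K+x),\;b(K+y)\bigr),\qquad
\Phi(x,y)=\sum_{t=1}^{d+1}\lambda_t\,F\bigl(z_t(x,y)\bigr).
\]
The first coordinate of $z_t$ does not involve $y$, and the second does not involve $x$. So $\Phi$ consists of $d+1$ instances of $F$, on arguments bounded by $\poly(n)$.

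We determine which summands are active at $z_t$. We have
\[
\ell_i(z_t)=\ell_i(p)+tKe_i,\qquad\text{where}\quad e_i=K(A_ia+B_ib)+A_iax+B_iby.
\]
Since $K>|\ell_i(p)|$, the number $\ell_i(z_t)$ has the sign of $e_i$ whenever $e_i\ne0$. Let $\chi_i=\ind{\ell_i(z_t)>0}$.
\begin{itemize}
\item If $i\notin I_v$, then $\chi_i$ does not depend on $t$, $x$ or $y$. This is clear if $A_i=B_i=0$. Otherwise $A_ia+B_ib$ is a nonzero integer, and $e_i$ has its sign because $|A_iax+B_iby|\le6M^3<K$.
\item If $i\in I_v$, then $e_i=B_ib\,(y-x)$. So $\chi_i$ equals $\ind{B_i>0}$ for $x<y$, it equals $\ind{\ell_i(p)>0}$ for $x=y$, and it equals $\ind{B_i<0}$ for $x>y$.
\end{itemize}
In particular, no $\chi_i$ depends on $t$. Hence $F(z_t)=\sum_i\chi_iP_i(z_t)$ agrees for $t\ge1$ with a polynomial in $t$ of degree at most $d$, and \eqref{eq:extra} yields
\[
\Phi(x,y)=\sum_i\chi_i\,P_i(p).
\]
So $\Phi(x,y)$ depends only on the sign of $y-x$, and its value for $x=y$ minus its value for $x<y$ is $J_v(p)$.

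Now let $|x|,|y|\le M$. The pairs $(2x,2y)$ and $(2x,2y+1)$ are ordered the same way unless $x=y$. Therefore
\begin{equation}\label{eq:key}
\Phi(2x,2y)-\Phi(2x,2y+1)=J_v(p)\cdot\ind{x=y}.
\end{equation}
This gives $\ind{x=y}$ from $2d+2$ instances of $F$. For $\ham(x,y)=1-\ind{x=y}$ we also need the constant $1$. It is a multiple of one more instance, with constant maps, at any point where $F\ne0$. By \eqref{eq:key}, one of the points sampled for $x=y=0$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If no summand is slanted, each of the $\bigo(c)$ terms \eqref{eq:term} has the form $f(x)g(y)$. Each then costs one ordinary convolution or matrix product, which gives the first item. The second item is Theorems~\ref{th:up} and~\ref{th:down}.
\end{proof}

\emph{Remark:} The first item also holds when an axis-orthogonal $F$ is presented with slanted summands. Such an $F$ is a sum of some finite number $R$ of products $f(x)g(y)$. If a jump were nonzero, then \eqref{eq:key}, applied with arbitrarily large $M$, would bound the rank of every identity matrix by $(2d+2)R$. So all jumps vanish, and subtracting them removes the slanted summands without increasing $c$ or $d$.

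\section{Conclusion}

The proof gives a criterion that can be checked in $\poly\log n$ time: a score is axis-orthogonal exactly when all its jumps vanish. For dominance, threshold with $\delta\ge1$, $\max$, $\min$ and the odd powers of $|x-y|$, every boundary has direction $(1,1)$, so $F-J_{(1,1)}$ is a polynomial. None of these scores is a polynomial, so all are Hamming distance complete. This recovers Corollaries~4.3 and~4.4 of~\cite{GLU}.

The reductions also respect the ignore marks of~\cite{GLU}, where a pair containing $\star$ scores $0$. If every map sends $\star$ to $\star$, then both sides of Definition~\ref{def:red} vanish on such pairs. Sparse inputs therefore stay exactly as sparse.

Finally, if the output may be post-processed by taking a remainder, two instances of $F$ suffice in Theorem~\ref{th:down}, whatever the degree. An integer polynomial satisfies $Q(t)\equiv Q(0)\pmod t$. Using this in place of \eqref{eq:extra} gives
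\[
F\bigl(z_t(2x,2y)\bigr)-F\bigl(z_t(2x,2y+1)\bigr)\equiv J_v(p)\cdot\ind{x=y}\pmod t.
\]
With $t=n|J_v(p)|+1$, the residue of a sum of at most $n$ such differences determines the number of matches.

\end{document}
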